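\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n}}
\newcommand{\I}{\mathcal I_\alpha}
\newcommand{\F}{\mathcal F_{\alpha,Q}}
\newcommand{\Kd}{\mathcal K_\delta}
\newcommand{\me}{\mathfrak e}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\av}{av}

\title[The critical charge of a liquid drop]{The critical charge for liquid drops satisfying a uniform ball condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the perimeter plus the Riesz potential energy of exponent $\alpha$ among subsets of $\R^d$ of given volume which satisfy the $\delta$-ball condition. For $d-3\le\alpha<d-1$ and small $\delta$ we find the exact critical charge: up to it the ball is the unique minimizer, and above it there is no minimizer. For $\alpha<d-3$ we show that the ball is unstable for every positive charge.
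\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a model of charged drops in which surface tension is opposed by the repulsion of a charge that is free to move in the drop. For $d\ge2$, $\alpha\in(0,d-1)$, $Q\ge0$ and a compact set $E\subset\R^d$, let
\[
\I(\mu):=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^\alpha},\qquad
\I(E):=\inf\{\I(\mu):\ \mu\text{ probability measure on }E\},
\]
and
\[
\F(E):=P(E)+Q^2\,\I(E),
\]
where $P$ is the perimeter. Goldman, Novaga and Ruffini \cite{GNR} proved that for $Q>0$ this functional has no minimizer at fixed volume. They then restricted it to the class $\Kd$ of closed sets satisfying the \emph{$\delta$-ball condition}: each boundary point is touched by an open ball of radius $\delta$ contained in the set and by one contained in its complement. This leads to the problem
\begin{equation}\label{pb}
\min\{\F(E):\ |E|=m,\ E\in\Kd\}.
\end{equation}
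We solve \eqref{pb} for all charges when $\alpha\ge d-3$ and $\delta$ is small. When $\alpha<d-3$, we show that the ball is not even a local minimizer.

\subsection{Description of the model}
For $d=3$ and $\alpha=1$, $\F$ is Rayleigh's energy of a conducting drop \cite{Ray}. In our units, the ball of radius $\varrho$ is linearly stable for $Q^2<8\pi\varrho^3$. Nevertheless, its energy can be lowered at any positive charge, either by emitting very small droplets \cite{GNR} or by growing a thin protrusion \cite{MN}. The parameter $\delta$ excludes these constructions below a fixed length. The question is then how much charge the ball can carry at a given $\delta$, and which competitor beats it first.

\subsection{Main results of the paper}
We write $B$ for the closed unit ball and $\omega_d=|B|$. Our main result says that the first competitor to beat the ball is obtained by sending a single droplet of radius $\delta$ to infinity.

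\begin{theorem}\label{main}
Let $d\ge2$, $\alpha>0$ and $d-3\le\alpha<d-1$. There exists $\delta_0=\delta_0(d,\alpha)>0$ with the following property. Let $m=\omega_d\varrho^d$ and $0<\delta\le\delta_0\varrho$. Set $\varrho_1:=(\varrho^d-\delta^d)^{1/d}$ and
\begin{equation}\label{Qc}
Q_c^2:=\frac{P(B)}{\I(B)}\;\frac{\varrho_1^{d-1}+\delta^{d-1}-\varrho^{d-1}}{\varrho^{-\alpha}-(\varrho_1^\alpha+\delta^\alpha)^{-1}} .
\end{equation}
\begin{itemize}
\item[(i)] If $Q\le Q_c$, the ball is the unique minimizer of \eqref{pb}, up to translations.
\item[(ii)] If $Q>Q_c$, problem \eqref{pb} has no minimizer.
\end{itemize}
\end{theorem}

The theorem covers the Coulombic case $\alpha=d-2$ in every dimension $d\ge3$, and every $\alpha\in(0,d-1)$ when $d=2,3$. As $\delta/\varrho\to0$,
\[
Q_c^2=(1+o(1))\,\frac{P(B)}{\I(B)}\,\varrho^{2\alpha}\delta^{d-1-\alpha}.
\]
For Rayleigh's energy this is $(1+o(1))\,4\pi\varrho^2\delta$. The classes $\Kd$ decrease with $\delta$. Hence, for $\delta_0\varrho<\delta\le\varrho$, the ball is still the unique minimizer up to the charge \eqref{Qc} computed at $\delta_0\varrho$. Some smallness of $\delta$ is needed in (ii): if $\delta>2^{-1/d}\varrho$ all competitors are connected, and a minimizer exists for every $Q$ by \cite[Theorem 1.5]{GNR}.

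Our second result shows that the restriction $\alpha\ge d-3$ cannot be removed, and determines the exponents for which the ball is stable under Lipschitz perturbations. For $\varphi:\partial B\to(-1,\infty)$, let
\[
\Omega_\varphi:=\{t\theta:\ \theta\in\partial B,\ 0\le t\le1+\varphi(\theta)\}.
\]

\begin{theorem}\label{lip}
Let $d\ge2$ and $\alpha\in(0,d-1)$.
\begin{itemize}
\item[(i)] If $\alpha\ge d-3$, there exist $\eta,Q_0>0$ such that $\F(\Omega_\varphi)>\F(B)$ whenever $Q\le Q_0$, $0<\|\varphi\|_{W^{1,\infty}}\le\eta$, and $\Omega_\varphi$ has volume $\omega_d$ and barycenter $0$.
\item[(ii)] If $\alpha<d-3$, then for every $Q>0$ there are functions $\varphi_j\to0$ in $C^\infty(\partial B)$ with $|\Omega_{\varphi_j}|=\omega_d$ and $\F(\Omega_{\varphi_j})<\F(B)$. In particular, the ball does not solve \eqref{pb} for any $Q>0$ and $\delta<(m/\omega_d)^{1/d}$.
\end{itemize}
\end{theorem}

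The value of $Q_c$ comes from the following inequality, which is an equality for a ball of radius $\delta$.

\begin{theorem}\label{ineq}
Let $\alpha>0$ and $d-3\le\alpha<d-1$. If the compact set $F\subset\R^d$ is a nonempty union of closed balls of radius $\delta$, then
\[
P(F)\,\I(F)\ge\delta^{d-1-\alpha}P(B)\,\I(B).
\]
\end{theorem}

Let us compare these statements with earlier work, taking $m=\omega_d$. In \cite[Theorems 1.6 and 1.7]{GNR}, problem \eqref{pb} is shown to have a solution for $Q\lesssim\delta^d$. For $\alpha=d-2$, the solution is shown to be the ball below a charge $\bar Q(\delta)$ obtained by compactness. Non-existence is proved in \cite[Theorem 4.5]{GNR} for $\alpha<1$ and $Q\gtrsim\delta^{-(d\alpha+1-\alpha)/2}$. That paper leaves open the non-existence for $\alpha\ge1$, the stability for $\alpha\ne d-2$, and the stability under Lipschitz perturbations; for the last two questions see also \cite[Section 4]{GR}. Theorem \ref{lip}(i) was since proved for $\alpha=d-2$ by Prunier \cite{Pru}, and for $\alpha>d-2$, under an additional $C^{1,\gamma}$ bound on $\varphi$, in \cite{GNR2}. We know of no earlier stability or instability result of this kind for $\alpha<d-2$.

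For $\alpha\in[d-1,d)$ no constraint is needed, and the ball is the minimizer for small charge \cite{GNR2}. An exact threshold is known for $\alpha=d-1$. It is due to Muratov, Novaga and Ruffini \cite{MNR} for $d=2$ and to Luo and Shi \cite{LS} for $d\ge3$, and it agrees with the formal limit of \eqref{Qc} for $\alpha=d-1$ and $\delta\to0$. At that exponent, perimeter and capacity scale in the same way, and the result follows from a single inequality between them. For $\alpha<d-1$, Theorem \ref{ineq} loses the factor $\delta^{d-1-\alpha}$ on the bulk of the drop. The main difficulty is to replace the perimeter by the isoperimetric deficit without spoiling the constant. A related asymptotic threshold, for drops with discrete charges, is obtained in \cite{MNZ}.

We borrow two ideas in particular. Bounding a capacity by averaging over projections goes back to Mattila \cite{Mat}, and is the method of \cite{LS}. Estimating the capacity of $\Omega_\varphi$ by transporting the potential of the ball is the method of \cite{Pru}. We do not compute $\delta_0$, and we do not decide whether \eqref{pb} has minimizers for large charges when $\alpha<d-3$.

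The paper is organized as follows. Section \ref{sec2} collects basic facts on $\I$ and $\Kd$. In Section \ref{sec3} we prove Theorem \ref{ineq} and two refinements of it. Section \ref{sec4} contains the proof of Theorem \ref{lip}. In Section \ref{sec5} we bound the capacity of a connected drop by its isoperimetric deficit, and in Section \ref{sec6} we prove Theorem \ref{main}.

\section{The Riesz energy and the ball condition}\label{sec2}

Throughout the paper we set
\[
n:=d-1,\qquad s:=\frac{n-\alpha}{2},\qquad \lambda:=\delta^{2s}=\delta^{d-1-\alpha}.
\]
Except in the proof of Theorem \ref{lip}(ii), we assume that $\alpha>0$ and $0<s\le1$, which is the range of Theorem \ref{main}. Positive constants $c,C$ depend only on $d$ and $\alpha$, unless otherwise indicated. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $S=\partial B$ and $\hat x=x/|x|$. The surface measure on $S$ is $\sigma$, and $\av_\theta$ is the mean over $\theta\in S$.

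It is convenient to normalize by the unit ball:
\[
\vol(E):=\frac{|E|}{|B|},\qquad \per(E):=\frac{P(E)}{P(B)},\qquad \cp(E):=\frac{\I(B)}{\I(E)} .
\]
For a ball of radius $r$ these are $r^d$, $r^n$ and $r^\alpha$. The isoperimetric inequality reads $\per\ge\vol^{n/d}$, and
\begin{equation}\label{norm}
\frac{\F(E)}{P(B)}=\per(E)+\frac{q}{\cp(E)},\qquad q:=\frac{Q^2\,\I(B)}{P(B)} .
\end{equation}

We use two facts from potential theory \cite{Lan}. First, let $k>\alpha$, and let $L$ be the multiple of $(-\Delta)^{(k-\alpha)/2}$ on $\R^k$ whose fundamental solution is $|x|^{-\alpha}$. Put $[u]^2:=\langle u,Lu\rangle$. If $u$ is continuous and vanishes at infinity, and $\mu$ is a finite measure of finite energy, then
\begin{equation}\label{dual}
\Big|\int u\,d\mu\Big|\le[u]\,\I(\mu)^{1/2}.
\end{equation}
Second, the optimal measure $\mu_B$ of $B$ is uniform on $S$ if $\alpha\le d-2$, and has density $c(1-|x|^2)^{(\alpha-d)/2}$ if $\alpha>d-2$. Its potential $|x|^{-\alpha}*\mu_B$ is continuous, and it is at least $\I(B)$ on $B$.

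The next lemma is standard; compare \cite[Lemma 3.1]{LS}.

\begin{lemma}\label{sub}
For compact sets $K_1,\dots,K_N$ we have $\cp(\bigcup K_i)\le\sum\cp(K_i)$. If $N\ge2$ and the sets are disjoint and of positive capacity, the inequality is strict. It becomes an equality in the limit when the sets are translated infinitely far apart.
\end{lemma}

\begin{proof}
Write the optimal measure of the union as $\mu=\sum\mu_i$, where $\mu_i$ is carried by $K_i$ and has mass $m_i$. Then
\[
\I(\mu)\ge\sum\I(\mu_i)\ge\sum m_i^2\,\I(K_i)\ge\Big(\sum\I(K_i)^{-1}\Big)^{-1}.
\]
Equality in the last step forces $m_i$ to be proportional to $\I(K_i)^{-1}$. If two of the $m_i$ are positive, the first step is strict. For the last claim, put these masses on the optimal measures of the $K_i$.
\end{proof}

A set $E\in\Kd$ has $C^{1,1}$ boundary. We denote its outer normal by $\nu$ and its set of centers by $A_E:=\{x\in E:\dist(x,\partial E)\ge\delta\}$.

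\begin{lemma}\label{geo}
Let $E\in\Kd$ have finite volume.
\begin{itemize}
\item[(i)] For $x,y\in\partial E$ and $t\le\delta$ we have $|\nu(x)-\nu(y)|\le|x-y|/\delta$ and $\Hn(\partial E\cap B_t(y))\ge ct^n$.
\item[(ii)] $\per(E)\le\vol(E)/\delta$.
\item[(iii)] $E=A_E+\delta B$, and $E$ has finitely many components, all in $\Kd$. If $E$ is connected, then $A_E$ is connected and $\diam E\le C\delta^{-n}\vol(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
The inner ball at one of the points $x,y$ is disjoint from the outer ball at the other. Thus $|x-y\pm\delta(\nu(x)+\nu(y))|\ge2\delta$, and adding the squares gives the first bound in (i). Every line parallel to $\nu(y)$ at distance less than $t/4$ from $y$ passes, within $B_t(y)$, from the inner ball at $y$ to the outer one. This gives the second bound.

The map $(y,t)\mapsto y-t\nu(y)$ is injective from $\partial E\times[0,\delta)$ onto $E\setminus A_E$, with Jacobian at least $(1-t/\delta)^n$. Hence $|E|\ge\delta P(E)/d$, which is (ii). Sending $y-t\nu(y)$ to $y-\delta\nu(y)$ defines a continuous retraction of $E$ onto $A_E$ which moves points by at most $\delta$. Since every component contains a ball of radius $\delta$, this gives (iii), except for the diameter bound, which is \cite[Lemma 2.20]{GNR}.
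\end{proof}

\section{A sharp inequality between capacity and perimeter}\label{sec3}

In this section we estimate the capacity of a union of equal balls through its projections on hyperplanes. Let $\pi_\theta$ be the orthogonal projection on $\theta^\perp\simeq\R^n$. Since $\alpha<n$, there is a finite constant $c_1$ such that
\begin{equation}\label{average}
\av_\theta|\pi_\theta x|^{-\alpha}=c_1|x|^{-\alpha},\qquad\text{and so}\qquad\av_\theta\I(\pi_{\theta\#}\mu)=c_1\I(\mu).
\end{equation}
The projection of $\mu_B$ has density
\[
\rho(y)=c\,(1-|y|^2)^{-b}\quad\text{for }|y|<1,\qquad b:=\min\{s,\tfrac12\},
\]
and $\rho(y)=0$ for $|y|\ge1$. Let $W:=|y|^{-\alpha}*\rho$ be its potential in $\R^n$, and let $\Psi:=W\rho$. We regard these radial functions also as functions of $r=|y|$. By \eqref{average},
\begin{equation}\label{J}
J:=\int_{\R^n}\Psi\,dy=c_1\I(B),\qquad \av_\theta W(\pi_\theta z)\ge J\quad\text{for all }z\in B .
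\end{equation}

\begin{lemma}\label{mono}
$W$ is continuous and nonincreasing on $[0,\infty)$, and $\Psi'>0$ on $(0,1)$.
\end{lemma}

\begin{proof}
The mass of $\rho$ in a ball of radius $t$ is at most $Ct^{n-b}$, and $n-b>\alpha$. Hence $W$ is continuous. It is clearly decreasing for $r>1$.

If $s\le\frac12$, then $\rho$ is the optimal measure of the unit ball of $\R^n$. So $W$ is constant on $[0,1]$, and the lemma follows. Let $s>\frac12$. The Fourier transform of $\rho$ is a multiple of $|\xi|^{-(n-1)/2}J_{(n-1)/2}(|\xi|)$, where $J_\nu$ is the Bessel function. The Weber--Schafheitlin integral and Euler's integral \cite[10.22.56 and 15.6.1]{DLMF} give, for $r<1$,
\begin{align*}
W(r)&=c\,r^{1-\frac n2}\int_0^\infty J_{\frac n2-1}(r\xi)\,J_{\frac{n-1}2}(\xi)\,\xi^{\frac12-2s}\,d\xi
=c'\,{}_2F_1\big(\tfrac\alpha2,\tfrac12-s;\tfrac n2;r^2\big)\\
&=c''\int_0^1t^{\frac\alpha2-1}(1-t)^{s-1}(1-tr^2)^{s-\frac12}\,dt .
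\end{align*}
Thus $W$ is decreasing. Since $s-\frac12\le\frac12$, the function $(1-tr^2)^{s-1/2}(1-r^2)^{-1/2}$ has positive derivative in $r\in(0,1)$ for each $t\in(0,1)$. Therefore $\Psi'>0$.
\end{proof}

For a nonempty compact set $A'\subset\R^n$, define
\[
V(r):=|\{\dist(\cdot,A')<r\}|,\qquad\Gamma(A'):=\frac1J\int_0^1\Psi'(r)\big(V(r)-r^nV(1)\big)\,dr .
\]
The first assertion below is a classical property of parallel sets \cite{Kne}. The second rests on a form of Kato's inequality.

\begin{lemma}\label{kato}
We have $V(r)\ge r^nV(1)$ for $r\le1$. Moreover, for every finite measure $\mu$ on $\R^n$ of finite energy,
\begin{equation}\label{katoeq}
\Big(\int W(\dist(y,A'))\,d\mu(y)\Big)^2\le J\,\I(\mu)\Big(\frac{V(1)}{\omega_n}-\Gamma(A')\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $A'$ is finite. Indeed, take increasing finite subsets whose union is dense in $A'$. Then $V(r)$ and the left-hand side of \eqref{katoeq} converge, and Fatou's lemma applies to $\Gamma$.

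Let $T_a$, $a\in A'$, be the Voronoi cells. Each $T_a$ is star-shaped about $a$, so $|T_a\cap B_r(a)|\ge r^n|T_a\cap B_1(a)|$. Summing over $a$ gives the first claim.

Let $w:=W(\dist(\cdot,A'))=\max_aW(\cdot-a)$. For $\varepsilon>0$ the function $w_\varepsilon:=(w-\varepsilon)_+$ is continuous with compact support. On $\R^n$ the operator $L$ is a multiple of $(-\Delta)^s$ with $s\le1$, so $P_t:=e^{-tL}$ is the convolution with a probability density. As $t\to0$,
\[
\rho_t:=\frac{W-P_tW}{t}=\frac1t\int_0^tP_{t'}\rho\,dt'\longrightarrow\rho\quad\text{in }L^1 .
\]
We have $w_\varepsilon\ge W(\cdot-a)-\varepsilon$ everywhere, with equality on $T_a\cap\{w_\varepsilon>0\}$. On this set, therefore, $w_\varepsilon-P_tw_\varepsilon\le t\rho_t(\cdot-a)$. By Plancherel's theorem and monotone convergence,
\[
[w_\varepsilon]^2=\lim_{t\to0}\frac1t\int w_\varepsilon(w_\varepsilon-P_tw_\varepsilon)\le\sum_a\int_{T_a}w(y)\rho(y-a)\,dy=\int\Psi(\dist(y,A'))\,dy .
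\]
The last integral equals $\Psi(0)V(1)+\int_0^1\Psi'(r)(V(1)-V(r))\,dr$. For a single point this formula gives $J=\omega_n\big(\Psi(0)+\int_0^1\Psi'(r)(1-r^n)\,dr\big)$. Hence the integral equals $J\big(V(1)/\omega_n-\Gamma(A')\big)$. We conclude by \eqref{dual}, letting $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{proj}
Let $A\subset\R^d$ be compact and nonempty, and let $F=A+\delta B$. Let $H$ be a bounded set of finite perimeter containing $\{\dist(\cdot,A)<\delta\}$.
\begin{itemize}
\item[(i)] $\lambda\cp(F)\le\per(H)$.
\item[(ii)] If $A$ is connected and $\diam A\le K\delta$, then, with $c_K>0$ depending also on $K$,
\[
\lambda\cp(F)\le\per(H)-c_K\,\delta^{n-1}\diam A .
\]
\item[(iii)] There is $\tau_0=\tau_0(d,\alpha)\in(0,1)$ such that, if every point of $A$ lies in a connected subset of $A$ of diameter at least $\ell\ge4\delta$, then
\[
\lambda\cp(F)\le\tau_0\per(H)+C|H|/\ell .
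\]
\end{itemize}
\end{proposition}

\begin{proof}
By scaling we take $\delta=1$. Let $V_\theta$ be the function $V$ associated with $\pi_\theta A$, and let $\mu$ be the optimal measure of $F$. If $x=a+z$ with $a\in A$ and $z\in B$, then $W(\dist(\pi_\theta x,\pi_\theta A))\ge W(\pi_\theta z)$ by Lemma \ref{mono}. We now use \eqref{J}, then \eqref{katoeq} for $\pi_{\theta\#}\mu$, and then the Cauchy--Schwarz inequality and \eqref{average}:
\[
J^2\le\Big(\av_\theta\int W(\dist(\pi_\theta x,\pi_\theta A))\,d\mu(x)\Big)^2\le c_1J\,\I(F)\av_\theta\Big(\frac{V_\theta(1)}{\omega_n}-\Gamma(\pi_\theta A)\Big).
\]
Since $J=c_1\I(B)$, this means
\begin{equation}\label{shadow}
\cp(F)\le\av_\theta\Big(\frac{V_\theta(1)}{\omega_n}-\Gamma(\pi_\theta A)\Big).
\end{equation}
A line parallel to $\theta$ at distance less than $1$ from $A$ meets $H$ in a bounded set containing an interval. By slicing, $2V_\theta(1)\le\int_{\partial^*H}|\nu_H\cdot\theta|\,d\Hn$, with equality when $A=\{0\}$ and $H=B$. Averaging in $\theta$ gives
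\begin{equation}\label{cauchy}
\av_\theta V_\theta(1)/\omega_n\le\per(H).
\end{equation}
As $\Gamma\ge0$, this proves (i). For (ii) and (iii) we bound $\Gamma(\pi_\theta A)$ from below.

(ii) Let $l=\diam\pi_\theta A\le K$. The connected set $\pi_\theta A$ meets each hyperplane of $\theta^\perp$ orthogonal to a segment realizing its diameter and crossing that segment. Hence $V_\theta(r)\ge\omega_nr^n+\omega_{n-1}r^{n-1}l$, where $\omega_0=1$. On the other hand, $V_\theta(1)\le\omega_n(1+l)^n\le\omega_n+C_Kl$. Therefore
\[
V_\theta(r)-r^nV_\theta(1)\ge r^{n-1}l\,(\omega_{n-1}-C_Kr).
\]
Integrating against $\Psi'$ over small $r$ gives $\Gamma(\pi_\theta A)\ge c_Kl$. Since $\av_\theta\diam\pi_\theta A\ge c\diam A$, we obtain (ii).

(iii) Let $y_1,\dots,y_N$ be a maximal $4$-separated subset of $\pi_\theta A$. Then $V_\theta(1)\le CN$, and the balls $B_2(y_i)\subset\theta^\perp$ are disjoint. Choose connected sets $K_i\subset A$ of diameter at least $\ell$ with $y_i\in\pi_\theta K_i$, and let $r\le1$.

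If $\pi_\theta K_i\not\subset B_1(y_i)$, then $\pi_\theta K_i$ meets $\partial B_t(y_i)$ for each $t<1$. So $B_2(y_i)$ contains at least $1/(2r)$ disjoint balls of radius $r$ centered on $\pi_\theta A$. If instead $\pi_\theta K_i\subset B_1(y_i)$, the extent of $K_i$ in the direction $\theta$ is at least $\ell-2\ge\ell/2$. In this case $|H\cap\pi_\theta^{-1}(B_2(y_i))|\ge\omega_n\ell/2$. Counting the indices of both types, we get
\[
V_\theta(1)\le C_1\big(r^{1-n}V_\theta(r)+|H|/\ell\big),\qquad C_1\ge1 .
\]
For $r\le1/(2C_1)$ it follows that
\[
V_\theta(r)-r^nV_\theta(1)\ge r^{n-1}\Big(\frac{V_\theta(1)}{2C_1}-\frac{|H|}{\ell}\Big).
\]
Thus $\Gamma(\pi_\theta A)\ge cV_\theta(1)-C|H|/\ell$, and (iii) follows from \eqref{shadow} and \eqref{cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
We may assume $P(F)<\infty$. Apply Proposition \ref{proj}(i) with $A=\{a:a+\delta B\subset F\}$ and $H=F$.
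\end{proof}

\section{Stability and instability of the ball}\label{sec4}

We now estimate the capacity of Lipschitz perturbations of the ball. We impose no constraint on the volume or the barycenter, as this is how the estimate is used in Section \ref{sec5}.

\begin{proposition}\label{fug}
There exists $\eta_0>0$ such that, if $\|\varphi\|_{W^{1,\infty}(S)}\le\eta_0$, then
\[
\cp(\Omega_\varphi)\le1+C\,\mathcal N(\varphi),\qquad\mathcal N(\varphi):=\|\varphi\|_{H^1(S)}^2+\Big|\int_S\varphi\,d\sigma\Big| .
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} We construct a deformation of $\R^d$. Fix $\chi\in C_c^\infty(\frac12,2)$ with $\chi(1)=1$, and set
\[
X(r\theta):=\chi(r)\,\big(e^{(r-1)^2\Delta_S}\varphi\big)(\theta)\,\theta .
\]
The map $\varphi\mapsto X$ is linear and commutes with rotations. It satisfies
\begin{equation}\label{ext}
\begin{gathered}
\|X\|_{W^{1,\infty}}\le C\|\varphi\|_{W^{1,\infty}},\qquad\|X\|_{H^{3/2}(\R^d)}\le C\|\varphi\|_{H^1},\\
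\sup_r\int_S|DX(r\theta)|^2\,d\sigma\le C\|\varphi\|_{H^1}^2 .
\end{gathered}
\end{equation}
The first bound follows from the standard estimate
\[
\|e^{t\Delta_S}\varphi\|_{W^{1,\infty}}+\sqrt t\,\|\Delta_Se^{t\Delta_S}\varphi\|_{L^\infty}\le C\|\varphi\|_{W^{1,\infty}},\qquad 0<t\le1 .
\]
For the other two, expand $\varphi$ in spherical harmonics. A harmonic with eigenvalue $\Lambda$ is multiplied by $e^{-(r-1)^2\Lambda}$, whose $r$-derivative is at most $C\sqrt\Lambda$ in absolute value. This gives the third bound. Integrating in $r$ gains a factor $(1+\Lambda)^{-1/2}$ in the squared norms. So $\varphi\mapsto X$ is bounded from $H^{1/2}(S)$ to $H^1(\R^d)$ and from $H^{3/2}(S)$ to $H^2(\R^d)$, and the second bound follows by interpolation.

For small $\eta_0$, the map $\Phi:=\mathrm{id}+X$ is bi-Lipschitz, preserves rays, and sends $B$ onto $\Omega_\varphi$. Let $U:=(|x|^{-\alpha}*\mu_B)/\I(B)$, so that $[U]^2=1/\I(B)$ and $U\ge1$ on $B$. Then $u:=U\circ\Phi^{-1}\ge1$ on $\Omega_\varphi$, and \eqref{dual} gives $\cp(\Omega_\varphi)\le[u]^2/[U]^2$. It remains to show that
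\begin{equation}\label{goal}
[u]^2-[U]^2=O(\mathcal N(\varphi)).
\end{equation}
Here $[\,\cdot\,]$ is a multiple of the $\dot H^\gamma(\R^d)$ seminorm, with $\gamma=s+\frac12\in(\frac12,\frac32]$. We will use the following remark. A continuous linear functional on $H^1(S)$ which is invariant under rotations is a multiple of $\int_S\varphi$, and hence is $O(\mathcal N(\varphi))$.

\emph{Step 2.} If $\gamma=1$, then $\nabla U$ is bounded and $[u]^2=c\int|D\Phi^{-T}\nabla U|^2\det D\Phi$. This is the sum of $[U]^2$, an invariant linear term, and $O(\int|DX|^2)$. So \eqref{goal} holds.

\emph{Step 3.} Let $\gamma\ne1$. We set
\[
(\beta,Y,Z):=\begin{cases}(\gamma,\ U,\ 0)&\text{if }\gamma<1,\\
(\gamma-1,\ \nabla U,\ (D\Phi^{-T}-\mathrm{Id})\nabla U)&\text{if }\gamma>1.\end{cases}
\]
Thus $Y+Z$ is $u\circ\Phi$ in the first case and $(\nabla u)\circ\Phi$ in the second. For a weight $k(x,y)$, write
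\[
\langle f,g\rangle_k:=\iint\frac{(f(x)-f(y))\cdot(g(x)-g(y))}{|x-y|^{d+2\beta}}\,k(x,y)\,dx\,dy .
\]
We change variables in the Gagliardo seminorm. With $k$ defined by
\[
1+k(x,y)=\det D\Phi(x)\det D\Phi(y)\Big(\frac{|x-y|}{|\Phi(x)-\Phi(y)|}\Big)^{d+2\beta},
\]
we obtain
\begin{equation}\label{expand}
c\big([u]^2-[U]^2\big)=\langle Y,Y\rangle_k+2\langle Y,Z\rangle_1+2\langle Y,Z\rangle_k+\langle Z,Z\rangle_{1+k}.
\end{equation}
Let $k_1$ be the linearization of $k$ with respect to $X$, and let
\[
w(x,y)^2:=|DX(x)|^2+|DX(y)|^2+\int_0^1|DX(x+t(y-x))|^2\,dt .
\]
Then, almost everywhere, $w\le C$, $|k|+|k_1|\le Cw$ and $|k-k_1|\le Cw^2$. By the third bound in \eqref{ext}, the mean of $w(Ox,Oy)^2$ over $O\in SO(d)$ is at most $C\|\varphi\|_{H^1}^2$. The measure $|Y(x)-Y(y)|^2|x-y|^{-d-2\beta}\,dx\,dy$ is finite and invariant under rotations. Hence
\begin{equation}\label{w2}
\langle Y,Y\rangle_{w^2}\le C\|\varphi\|_{H^1}^2 .
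\end{equation}
Since $\langle Y,Y\rangle_{k_1}$ is an invariant linear term, we get $\langle Y,Y\rangle_k=O(\mathcal N(\varphi))$. This proves \eqref{goal} for $\gamma<1$.

Finally, let $\gamma>1$, so that $0<\beta\le\frac12$ and $\mu_B$ is uniform on $S$. The kernel $\nabla|x|^{-\alpha}$ is homogeneous of degree $2\beta-n$. Therefore $\nabla U$ is bounded and H\"older continuous of any exponent less than $2\beta$, and so it is a multiplier on $H^\beta$. Moreover, $D\Phi^{-T}-\mathrm{Id}$ is a Lipschitz function of $DX$ vanishing at $0$. Hence
\[
\langle Z,Z\rangle_1\le C\|DX\|_{H^\beta}^2\le C\|X\|_{H^{3/2}}^2\le C\|\varphi\|_{H^1}^2 .
\]
Together with \eqref{w2} and the Cauchy--Schwarz inequality, this controls the last two terms of \eqref{expand}. The remaining term is
\[
\langle Y,Z\rangle_1=c\int Z\cdot\nabla(-\Delta)^\beta U .
\]
The function $(-\Delta)^\beta U$ is a multiple of the Newtonian potential of $\sigma$, so its gradient is bounded. As $Z=-DX^T\nabla U+O(|DX|^2)$, this term is again the sum of an invariant linear term and $O(\int|DX|^2)$.
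\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
(i) For small $\eta$, Fuglede's inequality \cite{Fug} gives $\|\varphi\|_{H^1}^2\le CD$, where $D:=\per(\Omega_\varphi)-1$. In particular $D>0$. The volume constraint gives $|\int_S\varphi|\le C\|\varphi\|_{L^2}^2$. By Proposition \ref{fug}, we have $1/\cp(\Omega_\varphi)\ge1-CD$. By \eqref{norm}, then, $\F(\Omega_\varphi)-\F(B)\ge P(B)(1-Cq)D>0$ for small $q$.

(ii) Let $Y$ be a spherical harmonic of degree $l\ge2$ with $\av Y^2=1$. For small $t$, let $f=(1+tY)^{1/d}$ and $E_t=\Omega_{f-1}$. Then $|E_t|=\omega_d$, and
\[
\per(E_t)=1+\frac{l(l+d-2)-n}{2d^2}\,t^2+O(t^3).
\]
Here and below the remainders depend on $l$. By the Funk--Hecke formula (see \cite{Bec}), $\I(Y\mu_B)=\gamma_l\,\I(B)$, where
\[
\gamma_l=\prod_{j=0}^{l-1}\frac{j+\alpha/2}{j+n-\alpha/2}\le Cl^{\alpha-n}.
\]
Set $a=\alpha/(2d)$ and $\beta=a/\gamma_l$. Let $\mu$ be the image of the positive measure $f^{\alpha/2}(1+\beta tY)\mu_B$ under $x\mapsto f(x)x$. It is carried by $E_t$, and its mass is $1+\big(a\beta-\frac12a(1-a)\big)t^2+O(t^3)$. For $x,y\in S$,
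\[
|f(x)x-f(y)y|^2=f(x)f(y)|x-y|^2+(f(x)-f(y))^2\ge f(x)f(y)|x-y|^2 .
\]
Hence $\I(\mu)\le\I((1+\beta tY)\mu_B)=(1+\beta^2\gamma_lt^2)\,\I(B)$. Dividing by the square of the mass, we find
\[
\frac{\I(E_t)}{\I(B)}\le1-\Big(\frac{a^2}{\gamma_l}-a(1-a)\Big)t^2+O(t^3).
\]
If $\alpha<d-3$, then $n-\alpha>2$, so $1/\gamma_l$ grows faster than $l^2$. Given $Q>0$, we can thus fix $l$ so that $\F(E_t)<\F(B)$ for all small $t>0$. Since $f\to1$ in $C^\infty$, for any $\delta<1$ we have $E_t\in\Kd$ when $t$ is small.
\end{proof}

\section{The capacity of connected drops}\label{sec5}

The aim of this section is the following estimate. Detached droplets of radius $\delta$ gain capacity at the rate of about $1/\lambda$ per unit of perimeter. The estimate says that connected drops gain it at a strictly smaller rate.

\begin{proposition}\label{key}
There exist $\tau,\delta_1\in(0,1)$, depending only on $d$ and $\alpha$, with the following property. If $E\in\Kd$ is connected, $\vol(E)=\varrho^d$ and $\delta\le\delta_1\varrho$, then
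\[
\lambda\big(\cp(E)-\varrho^\alpha\big)\le\tau\big(\per(E)-\varrho^n\big).
\]
\end{proposition}

The sets in question may have long tentacles, so they need not be graphs over a sphere. We first extract a nearly spherical core. We use the strong isoperimetric inequality of Fusco and Julin \cite{FJ}: if $|E|=|B|$, then after a translation
\begin{equation}\label{FJ}
\int_{\partial^*E}|\nu-\hat x|^2\,d\Hn\le C\big(P(E)-P(B)\big).
\end{equation}
We combine it with the usual Lipschitz truncation of $BV$ functions \cite[Section 6.6]{EG}.

\begin{lemma}\label{core}
There exists $h_0>0$ with the following property. Let $0<\delta\le h\le h_0$, and let $E\in\Kd$ satisfy $\vol(E)=1$. Put $D:=\per(E)-1$. Then there is a nonempty compact set $\Omega$ such that
\[
P(E\setminus\Omega)\le CD,\qquad\cp\big(E\cap(\Omega+hB)\big)\le1+C(h/\delta)^nD .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We collect some integral bounds. Translate $E$ so that \eqref{FJ} holds. Since $\dv\hat x=n/|x|$ and $|E|=|B|$, the divergence theorem gives
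\[
\frac12\int_{\partial E}|\nu-\hat x|^2\,d\Hn=P(E)-P(B)+n\int_{E\Delta B}\Big|\frac1{|x|}-1\Big|\,dx .
\]
The last integral is therefore at most $CD$. In particular,
\begin{equation}\label{tails}
|B_{1/2}\setminus E|+|E\setminus B_{3/2}|\le CD .
\end{equation}
Define $u(\theta):=\int_{1/2}^{3/2}\chi_E(t\theta)\,dt-\frac12$. Since $|T|^2\le4\int_T|t-1|\,dt$ for every $T\subset\R$, we also have $\int_Su^2\le CD$. Hence the measure on $S$ given by
\[
\me(Y):=\int_Yu^2\,d\sigma+\int_{\partial E\cap\{\hat x\in Y,\ |x|>1/4\}}|\nu-\hat x|^2\,d\Hn
\]
has total mass at most $CD$.

For $Y\subset S$, let $Y^*:=\{t\theta:\theta\in Y,\ t>\frac12\}$. By the area formula, almost every ray meets $\partial E\cap S^*$ at finitely many points $t_i\theta$, all transversally, and
\[
\int_{\partial E\cap Y^*}\nu\cdot\hat x\,d\Hn=\int_Y\sum_i\pm t_i^n\,d\sigma .
\]
The sign is $+$ at exits and $-$ at entries, so the signs alternate. The sum over $t_i<\frac32$ is at most $(\frac32)^n$, and the whole sum is at most $(\frac32)^n+n\int_{3/2}^\infty\chi_E(t\theta)t^{n-1}\,dt$. Using $1=\nu\cdot\hat x+\frac12|\nu-\hat x|^2$ and \eqref{tails}, we obtain
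\begin{equation}\label{area}
\Hn(\partial E\cap Y^*\cap B_{3/2})\le C\sigma(Y)+\me(Y),\qquad\Hn(\partial E\cap Y^*)\le C\sigma(Y)+CD .
\end{equation}
The component of $\nu$ orthogonal to $\hat x$ has length at most $|\nu-\hat x|$. Hence $u\in BV(S)$ and, for open $Y$,
\begin{equation}\label{BV}
|Du|(Y)\le C\int_{\partial E\cap Y^*\cap B_{3/2}}|\nu-\hat x|\,d\Hn\le C\,\me(Y)^{1/2}\big(\sigma(Y)+\me(Y)\big)^{1/2}.
\end{equation}

\emph{Step 2.} We discard a small set of directions. Let $\eta\in(0,\frac14)$ be small, let $h_0:=\eta$, and let $\kappa:=c_0\eta^{n+2}$ with a small dimensional constant $c_0\le1$. Denote by $\mathcal C_t(\theta)$ the open geodesic ball of $S$ with center $\theta$ and radius $t$. Let $Z$ be the union of all the balls $\mathcal C=\mathcal C_t(\theta)$ with $\delta\le t\le4$ and $\me(\mathcal C)>\kappa\sigma(\mathcal C)$. Let $Z_t$ be the $t$-neighborhood of $Z$. Vitali's covering lemma gives
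\begin{equation}\label{Z}
\sigma(Z_t)\le C\kappa^{-1}(1+t/\delta)^nD\qquad\text{for all }t>0 .
\end{equation}

Fix $\theta_0\notin Z$. We claim that $|\nu(y)-\hat y|\le\eta$ for every $y\in\partial E$ with $|y|\ge\frac12$ and $\hat y\in\mathcal C_\delta(\theta_0)$. If not, Lemma \ref{geo}(i) gives $|\nu-\hat x|\ge\eta/2$ on $\partial E\cap B_{\eta\delta/10}(y)$. The same lemma then yields $\me(\mathcal C_{2\delta}(\theta_0))\ge c\eta^{n+2}\delta^n$. For small $c_0$ this contradicts $\theta_0\notin Z$.

Thus, for $\theta\in\mathcal C_\delta(\theta_0)$, the half-line $\{t\theta:t\ge\frac12\}$ can only leave $E$, and does so transversally. So it meets $E$ in a segment $[\frac12,\zeta(\theta)]\theta$, or not at all, in which case we put $\zeta(\theta)=\frac12$. The function $\zeta$ is upper semicontinuous. By the implicit function theorem, $\{\zeta>\frac12\}$ is open, and on this set $\zeta$ is $C^1$ with
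\begin{equation}\label{grad}
|\nabla\zeta(\theta)|\le2\zeta(\theta)\,|\nu(\zeta(\theta)\theta)-\theta|\le2\eta\,\zeta(\theta).
\end{equation}
It follows that $u=\min\{\zeta,\frac32\}-1$ is $3\eta$-Lipschitz on $\mathcal C_\delta(\theta_0)$. The mean of $u^2$ on this ball is at most $\kappa$, so $|u(\theta_0)|\le C\eta$. In particular, $\zeta(\theta_0)=1+u(\theta_0)$ for small $\eta$. Moreover,
\[
|Du|(\mathcal C_t(\theta_0))\le C\eta\,\sigma(\mathcal C_t(\theta_0))\qquad\text{for all }t>0 .
\]
This holds for $t\le\delta$ by the Lipschitz bound, and for $t\ge\delta$ by \eqref{BV}. Applying the Poincar\'e inequality on dyadic balls around two points of $S\setminus Z$, we deduce that $u$ is $C\eta$-Lipschitz on $S\setminus Z$.

Extend $u|_{S\setminus Z}$ to a function $\varphi$ on $S$ with $\|\varphi\|_{W^{1,\infty}}\le C\eta$, taking $\varphi=0$ if $Z=S$. This constant $C$ does not depend on $\eta$. We now fix $\eta$ so that $(C+3)\eta\le\min\{\eta_0,\frac1{10}\}$, and from here on constants may depend on $\eta$.

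\emph{Step 3.} We check that $\Omega:=\Omega_\varphi$ has the required properties. By construction,
\[
E\Delta\Omega\subset Z^*\cup(\overline B_{1/2}\setminus E).
\]
The boundary of $E\setminus\Omega$ is thus contained in $(\partial E\cup\partial\Omega)\cap(Z_\delta)^*$. By \eqref{area} and \eqref{Z}, we get $P(E\setminus\Omega)\le CD$.

Almost everywhere on $S\setminus Z$ we have $\varphi=u$ and $\nabla\varphi=\nabla u$. So \eqref{grad}, \eqref{FJ} and \eqref{Z} give $\|\varphi\|_{H^1}^2\le CD$. By \eqref{tails} and \eqref{Z}, we have $|E\Delta\Omega|\le CD$. Expanding $|\Omega|=\frac1d\int_S(1+\varphi)^d$, we find $|\int_S\varphi|\le CD$. Thus $\mathcal N(\varphi)\le CD$.

If $x\in E\setminus\Omega$ and $\dist(x,\Omega)\le h$, then $\hat x\in Z$ and $|x|\le1+\varphi(\hat x)+2h$. Hence $E\cap(\Omega+hB)\subset\Omega_\psi$, where
\[
\psi:=\varphi+\big(2h-\eta\dist(\cdot,Z)\big)_+ .
\]
We have $\|\psi\|_{W^{1,\infty}}\le\eta_0$, and $\psi=\varphi$ outside $Z_{2h/\eta}$. By \eqref{Z}, $\mathcal N(\psi)\le C(h/\delta)^nD$. Proposition \ref{fug} completes the proof.
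\end{proof}

We split what lies outside the core into a thick part and a thin part. The thick part has small capacity, by the covering argument of Gustin's boxing inequality \cite{Gus}. The thin part can be cut off at almost no cost in perimeter, and Proposition \ref{proj}(iii) applies to it.

\begin{proof}[Proof of Proposition \ref{key}]
By scaling we take $\varrho=1$. Set $D:=\per(E)-1$; we may assume $D>0$. Let $M\ge8$, to be chosen later, and put
\[
r:=M\delta,\qquad R:=M^{1+s/\alpha}\delta .
\]
We take $\delta$ so small that $2R\le h_0$. The constants $C$ below do not depend on $M$. Let $\Omega$ be given by Lemma \ref{core} with $h=2R$, and let $H:=E\setminus\Omega$, so that $P(H)\le CD$.

\emph{Step 1.} The thick part is the compact set
\[
G:=\{x:\ |H\cap B_r(x)|\ge\tfrac12|B_r|\}.
\]
For each $x\in G$ there is $t_x\ge r$ with $|H\cap B_{t_x}(x)|=\frac12|B_{t_x}|$. The relative isoperimetric inequality gives $P(H;B_{t_x}(x))\ge ct_x^n$. By Vitali's lemma, $G$ is covered by finitely many balls $B_{5t_i}(x_i)$ with $t_i\ge r$ and $\sum t_i^n\le CD$. Lemma \ref{sub} yields
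\begin{equation}\label{thick}
\cp(G+2RB)\le\sum_i(5t_i+2R)^\alpha\le C\Big(\frac Rr\Big)^\alpha r^{-2s}\sum_it_i^n\le CM^{-s}\frac D\lambda .
\end{equation}

\emph{Step 2.} We cut off the thin part. If $x\notin G$, the relative isoperimetric inequality gives $|H\cap B_r(x)|\le Cr\,P(H;B_r(x))$. Covering $H\setminus G$ by such balls with bounded overlap, we get
\[
|E\setminus(\Omega\cup G)|\le CrD .
\]
Let $g:=\dist(\cdot,\Omega\cup G)$. By the coarea formula there is $t\in(0,R/2)$ such that the sets $E^+:=E\cap\{g>t\}$ and $E^-:=E\setminus E^+$ satisfy
\[
\per(E^+)+\per(E^-)\le\per(E)+C\frac rRD .
\]
We have $|E^+|\le CrD$, and so $\per(E^-)\ge\vol(E^-)^{n/d}\ge\vol(E^-)\ge1-CrD$. Therefore
\begin{equation}\label{thinper}
\per(E^+)\le\Big(1+Cr+C\frac rR\Big)D .
\end{equation}

\emph{Step 3.} We estimate the capacity of the thin part. By Lemma \ref{geo}, $A_E$ is compact and connected. Let $A$ be the union of those components of $A_E\cap\{g\ge R/2+\delta\}$ which meet $\{g\ge R+\delta\}$. The set $A$ is compact, because a Hausdorff limit of continua is a continuum.

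Each of these components has diameter at least $R/2$. Indeed, either it reaches $\{g=R/2+\delta\}$, or it is the whole of $A_E$, whose diameter is at least $2-2\delta$. Moreover, $\{\dist(\cdot,A)<\delta\}\subset E^+$. Proposition \ref{proj}(iii) with $\ell=R/2$, together with \eqref{thinper}, gives
\begin{equation}\label{thin}
\lambda\cp(A+\delta B)\le\Big(\tau_0+Cr+C\frac rR\Big)D .
\end{equation}
This is trivially true if $A$ is empty.

\emph{Step 4.} Every $x\in E$ with $g(x)\ge2R$ belongs to $A+\delta B$. Hence
\[
E\subset\big(E\cap(\Omega+2RB)\big)\cup(G+2RB)\cup(A+\delta B).
\]
By Lemmas \ref{sub} and \ref{core}, and by \eqref{thick} and \eqref{thin},
\[
\lambda(\cp(E)-1)\le\Big(\tau_0+CM^{-s}+CM^{-s/\alpha}+CM\delta+CM^{n(1+s/\alpha)}\lambda\Big)D .
\]
Choosing first $M$ large and then $\delta_1$ small, we obtain the claim with $\tau=(1+\tau_0)/2$.
\end{proof}

\section{Minimality of the ball and non-existence of minimizers}\label{sec6}

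In this section we prove Theorem \ref{main}. By scaling we take $m=\omega_d$, and we use the normalization \eqref{norm}. All statements are for $\delta$ small enough in terms of $d$ and $\alpha$. Decreasing $\delta_1$ if necessary, we assume that $\delta_1^{2s}\le\tau$.

For real $N\in[0,\delta^{-d}-1]$, define
\[
\varrho_N:=(1-N\delta^d)^{1/d},\qquad k_N:=\varrho_N^\alpha+N\delta^\alpha,\qquad f_q(N):=\varrho_N^n+N\delta^n+\frac q{k_N}.
\]
When $N$ is an integer, consider one ball of radius $\varrho_N$ and $N$ balls of radius $\delta$, all far apart. By Lemma \ref{sub},
\begin{equation}\label{mist}
\inf\{\F(E):\ \vol(E)=1,\ E\in\Kd\}\le P(B)\,f_q(N).
\end{equation}
The charge $Q_c$ corresponds to the value $q_c$ for which $f_{q_c}(1)=f_{q_c}(0)=1+q_c$, namely
\[
q_c=k_1\,\frac{\delta^n-(1-\varrho_1^n)}{\delta^\alpha-(1-\varrho_1^\alpha)} .
\]
We have $k_1>1$, and $1-\varrho_1^n\ge\lambda(1-\varrho_1^\alpha)$. Hence
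\begin{equation}\label{qc}
q_c\le\lambda k_1,\qquad\text{and}\qquad q_c/\lambda\to1\quad\text{as }\delta\to0 .
\end{equation}

We first estimate the contribution of a small component.

\begin{lemma}\label{small}
If $F\in\Kd$ is connected and $\vol(F)^{1/d}\le(1-\tau)/2$, then
\[
\per(F)\ge\lambda\cp(F)+2\big(\vol(F)-\delta^d\big).
\]
\end{lemma}

\begin{proof}
Let $\vol(F)=\varrho^d$. If $\delta\le\delta_1\varrho$, then $\lambda\varrho^\alpha\le\delta_1^{2s}\varrho^n\le\tau\varrho^n$. Proposition \ref{key} thus gives $\lambda\cp(F)\le\tau\per(F)$, and so
\[
\per(F)-\lambda\cp(F)\ge(1-\tau)\varrho^n\ge2\varrho^d .
\]
If $\varrho<\delta/\delta_1$, then $A_F$ is connected and $\diam A_F\le C\delta$, by Lemma \ref{geo}. Therefore
\[
\vol(F)-\delta^d\le(\delta+\diam A_F)^d-\delta^d\le C\delta^n\diam A_F .
\]
Proposition \ref{proj}(ii) now gives $\per(F)-\lambda\cp(F)\ge(c/\delta)(\vol(F)-\delta^d)$, which suffices for small $\delta$.
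\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $E\in\Kd$ have $\vol(E)=1$ and not be a ball, so that $D:=\per(E)-1>0$. We must show that $\per(E)+q/\cp(E)>1+q$ for $0\le q\le q_c$. Both sides are affine in $q$ and the inequality holds for $q=0$, so it is enough to consider $q=q_c$. We may also assume that $D\le q_c\le2\lambda$, since otherwise there is nothing to prove.

If $E$ is connected, Proposition \ref{key} gives $1/\cp(E)\ge1-\tau D/\lambda$. The claim follows, because $\tau q_c<\lambda$ by \eqref{qc}.

Suppose now that $E$ has components $E_0,\dots,E_N$ with $N\ge1$, and that $E_0$ has the largest volume, $\vol(E_0)=\varrho^d=1-v$. Then
\[
1+D\ge\sum_i\vol(E_i)^{n/d}\ge\vol(E_0)^{-1/d},
\]
so that $N\delta^d\le v\le dD$. Consequently,
\[
N\delta^n\le\sum_{i\ge1}\per(E_i)\le D+v\le2(d+1)\lambda,\qquad\text{that is,}\qquad N\le N_*:=2(d+1)\delta^{-\alpha}.
\]
Since $v$ is small, Proposition \ref{key} applies to $E_0$, and Lemma \ref{small} applies to the other components. Set
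\[
y:=\big(\cp(E_0)-\varrho^\alpha\big)_++\sum_{i\ge1}\cp(E_i)\ge N\delta^\alpha .
\]
We obtain
\[
\per(E)\ge(1-v)^{n/d}+\lambda y+2(v-N\delta^d)\ge\varrho_N^n+\lambda y .
\]
The last step holds because $(1-v)^{n/d}+2v$ is increasing for $v\le\frac12$. By the strict inequality in Lemma \ref{sub}, we also have $\cp(E)<\varrho^\alpha+y\le\varrho_N^\alpha+y$. Hence
\begin{equation}\label{reduce}
\per(E)+\frac{q_c}{\cp(E)}>\varrho_N^n+\lambda y+\frac{q_c}{\varrho_N^\alpha+y}.
\end{equation}

On $[0,N_*]$ the function $N\mapsto k_N$ is concave, bounded by $C$, and has derivative at least $\delta^\alpha/2$. In particular $k_N\ge k_1>1$, so $q_c\le\lambda k_N^2$ by \eqref{qc}. The right-hand side of \eqref{reduce} is therefore nondecreasing in $y\ge N\delta^\alpha$, and it is at least $f_{q_c}(N)$. Finally, on $[0,N_*]$,
\[
f_{q_c}''\ge-C\delta^{2d}+\frac{2q_c(k_N')^2}{k_N^3}\ge-C\delta^{2d}+c\,\delta^{n+\alpha}>0 .
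\]
Since $f_{q_c}(0)=f_{q_c}(1)=1+q_c$, convexity gives $f_{q_c}(N)\ge1+q_c$ for $N\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $q>q_c$, and suppose that $E$ is a minimizer. Then $E$ is connected. Otherwise, by Lemma \ref{sub}, moving its components far apart would strictly increase the capacity, while preserving the volume, the perimeter and the $\delta$-ball condition.

Put $x:=\tau(\per(E)-1)/\lambda\ge0$. By Proposition \ref{key},
\[
\frac{\F(E)}{P(B)}\ge1+\Theta(x),\qquad\Theta(x):=\frac\lambda\tau\,x+\frac q{1+x}.
\]
We will find an admissible integer $N$ with $f_q(N)<1+\Theta(x)$, which contradicts \eqref{mist}.

If $q\le\lambda/\tau$, then $\Theta(x)\ge q$. Since $q>q_c$, we have $f_q(1)<1+q$, and $N=1$ works.

Let $q>\lambda/\tau$. Put $\tau_1:=(1+\tau)/2$ and $h:=\delta^\alpha-\delta^d$, so that $h\ge\tau_1\delta^\alpha$ for small $\delta$. Take $N:=\lfloor x/h\rfloor+1$ and $y:=Nh\in(x,x+h]$. By Lemma \ref{geo}(ii), $x\le\tau/(\lambda\delta)$. Thus
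\[
N\le\frac\tau{\tau_1}\delta^{-d}+1\le\delta^{-d}-1,
\]
and $N$ is admissible. Since $\varrho_N^\alpha\ge1-N\delta^d$, we have $k_N\ge1+y$. Therefore
\[
f_q(N)\le1+\frac\lambda{\tau_1}\,y+\frac q{1+y}=1+\Theta(y)-\lambda y\Big(\frac1\tau-\frac1{\tau_1}\Big).
\]
On the other hand, since $q>\lambda/\tau$,
\[
\Theta(y)-\Theta(x)=(y-x)\Big(\frac\lambda\tau-\frac q{(1+x)(1+y)}\Big)\le\frac{h\lambda}\tau\Big(1-\frac1{(1+y)^2}\Big)\le\frac{2h}\tau\,\lambda y .
\]
For small $\delta$ we have $2h/\tau<1/\tau-1/\tau_1$. Hence $f_q(N)<1+\Theta(x)$, as required.
\end{proof}

\end{document}
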